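\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sE}{\mathcal{E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Kod}{Kod}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\ct}{ct}

\title[The index theorem in characteristic $p>0$]{Threefolds with numerically trivial canonical class in characteristic $p>0$: the index theorem}
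\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the index conjecture for smooth projective threefolds in every characteristic, including $2$, $3$ and $5$: if $K_X$ is numerically trivial, then its order in the Picard group is bounded by an absolute constant.

For $p\geq 7$ the order divides the Beauville number $2^5\cdot 3^3\cdot 5^2\cdot 7\cdot 11\cdot 13\cdot 17\cdot 19$, which is the optimal constant over $\CC$. The same holds in any dimension if the Albanese fibres are surfaces. If they are curves, then $12K_X\sim 0$ for every $p$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective variety whose canonical divisor is numerically trivial, $K_X\equiv 0$. The {\bf index} $I(X)$ is the order of $K_X$ in $\Pic(X)$. We write $q(X)$ for the dimension of the Albanese variety, and we set
$$N_0:=2^5\cdot 3^3\cdot 5^2\cdot 7\cdot 11\cdot 13\cdot 17\cdot 19.$$

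\medskip
{\bf Main Theorem.}
{\em Let $X$ be a smooth projective variety of dimension $n$ with $K_X\equiv 0$, defined over an algebraically closed field $k$ of characteristic $p>0$.
\begin{enumerate}
\item If $n=3$, then $I(X)$ is bounded by a constant independent of $X$, $k$ and $p$.
\item If $n=3$ and $p\geq 7$, then $N_0K_X\sim 0$.
\item If $q(X)\geq n-2$ and $p\geq 7$, then $N_0K_X\sim 0$.
\item If $q(X)\geq n-1$, then $12K_X\sim 0$.
\end{enumerate}}
\medskip

Over $\CC$, statement (2) is due to Beauville \cite{Bea83}. For surfaces, (4) is part of the classification by Bombieri and Mumford \cite{BM77}, \cite{BM76}. In positive characteristic and arbitrary dimension, the finiteness of $I(X)$ was proved only recently, by Fan and Zhang \cite{FZ26}.

The closest earlier work is that of Chen, Wang and Zhang. They asked for a uniform bound for the index of threefolds in characteristic $p$ \cite[Question 2]{CWZ24}, and proved $2^43^3K_X\sim 0$ when $q(X)=2$. For smooth $X$, (4) lowers this constant to $12$ and extends it to all dimensions. They split the case $q(X)=1$ into two problems \cite[Question 3]{CWZ24}. The first is to bound the index of the Albanese fibre $F$, and they solved it in \cite{CWZ26}. The second is to bound the order of the character by which a finite group scheme acts on the pluricanonical forms of $F$. This is the problem solved here. Our proof depends on \cite{FZ26} and \cite{CWZ26}, and also on theorems of Thomason, Tanaka, Laurent and Masley--Montgomery, which are stated where they are used.

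The difficulty is that $F$ may be non-normal and the group scheme non-reduced, so that the character need not show up in a cohomology lattice of bounded rank. We use instead the Lefschetz formula for $\hol_S$, where $S$ is the generic Albanese fibre. When $H^1(\hol_S)=0$, the integrality of the coefficients in this formula forces the relevant cyclotomic fields to have class number one, and this produces exactly the number $N_0$. In small characteristic we cannot assume that $H^1(\hol_S)$ vanishes. There we bound the number of fixed points by means of two foliations on $X$, and conclude by a rigidity argument.

The following points are not settled here; see also Remarks \ref{sharp} and \ref{terminal}.

\begin{question}
Does (2) hold for $p=2,3,5$? Does (1) hold, in every characteristic, for threefolds with terminal singularities?
\end{question}

\section{The index theorem of Beauville}

We recall the classical result, since our reduction steps follow its proof.

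\begin{theorem}[\cite{Bea83}]
If $X$ is a smooth complex projective threefold with $K_X\equiv0$, then $N_0K_X\sim 0$.
\end{theorem}

If $K_X$ is not trivial, the equality $\chi(\hol_X)=0$ gives $q(X)>0$. Then $X=(F\times B)/G$, where $B$ is an abelian variety and $G$ is a finite group of translations of $B$ which also acts on $F$. In the main case $F$ is a K3 surface, and $I(X)$ is the order of the character of $G$ on $H^0(\omega_F)$. This character occurs in the transcendental lattice of $F$, whence $\varphi(I(X))\leq 20$ (Nikulin \cite{Nik79}). The number $N_0$ is the least common multiple of the integers $m$ with $\varphi(m)\leq 20$.

The theorem was extended to terminal threefolds by Kawamata and Morrison \cite{Kaw86}, \cite{Mor86}, and Oguiso \cite{Ogu93} showed that $N_0$ is optimal. In positive characteristic, the possible orders of automorphisms of K3 surfaces were studied by Keum \cite{Keu16}, and the actions of $\mu_m$ on K3 surfaces with rational double points by Matsumoto \cite{Mat23}.

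The number $N_0$ has a second description. Let $h_\nu$ be the class number of $\QQ(\zeta_\nu)$, and $h^-_\nu$ its relative class number.

\begin{theorem}[{Masley--Montgomery \cite{MM76}, see \cite[Chapter 11]{Was97}}]\label{MM}
For a prime power $\nu\geq 3$ we have
$$h_\nu^-=1\iff h_\nu=1\iff \nu \text{ divides } N_0.$$
\end{theorem}

The fact that the cyclotomic fields attached to K3 automorphisms have class number one was exploited by Machida and Oguiso \cite{MO98}. There it is a consequence of the inequality $\varphi(m)\leq 20$. We shall prove it directly for prime powers, and deduce the bound from it.

\section{The Albanese map in positive characteristic}

Let $X$ be as in the Main Theorem, and let $a:X\to A$ be its Albanese map. The next result builds on \cite{PZ19}, \cite{EP23} and \cite{Eji23}. For threefolds with $q(X)=1$ see also \cite[Theorem 1.1]{CWZ24}.

\begin{theorem}[{\cite[Theorems 1.1 and 4.1, Corollary 1.3, Proposition 3.5]{FZ26}}]\label{FZ}
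The divisor $K_X$ is torsion and $a_*\hol_X=\hol_A$. Let $F$ be the fibre of $a$ over the origin. Then there are an isogeny $B\to A$ and a $B$-isomorphism $X\times_AB\cong F\times B$ which takes a suitable $a$-ample line bundle $L$ on $X$ to $L|_F$, up to a line bundle from $B$.
\end{theorem}

The kernel $G$ of $B\to A$ acts on $F\times B$, and the action is given by a morphism $G\times B\to\Aut(F,L|_F)$. The target is affine and $B$ is complete, so this morphism factors through $G$. Hence
\begin{equation}\label{quot}
X=(F\times B)/G
\end{equation}
for a diagonal action. Dividing $B$ by a subgroup, we may assume that $G$ acts faithfully on $F$. Since $G$ is commutative, its action on $F$ induces an action on $X$ over $A$.

Let $K$ be the separable closure of $k(A)$ and let $S:=X\times_A\operatorname{Spec}K$. We call $S$ the {\bf generic fibre}. It is regular and projective, with $H^0(\hol_S)=K$ and $K_S\equiv0$. Over $\bar K$ it becomes $G$-equivariantly isomorphic to $F$.

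Let $b$ be the order of $K_S$, and let $\xi$ be the character of $G$ on $H^0(S,bK_S)$. As $\omega_X\cong\omega_{X/A}$, descent gives $H^0(X,\omega_X^{\otimes j})=H^0(F,\omega_F^{\otimes j})^G$. Therefore
\begin{equation}\label{index}
I(X)=b\cdot\ord(\xi).
\end{equation}

\begin{remark}\label{cyclic}
A finite commutative group scheme over $k$ is the product of a unipotent group, which has no nontrivial characters, and of groups $\mu_m$ with $m$ a prime power. So, if a power $\nu$ of a prime $\ell$ divides the order of a character, there is a subgroup $\mu_m$, with $m$ a power of $\ell$, on which the character has order exactly $\nu$. The case $\ell=p$ is always allowed.
\end{remark}

When $S$ is a surface we use the following facts.

\begin{theorem}\label{CWZ}
Let $S$ be a regular projective surface over a field $K$ of characteristic $p$, with $H^0(\hol_S)=K$ and $K_S\equiv0$.
\begin{itemize}
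\item[(i)] We have $60K_S\sim0$, and $12K_S\sim 0$ if $p\neq5$.
\item[(ii)] If $p\geq5$ and $S$ has a nonconstant morphism to an abelian variety, then $S$ is geometrically normal.
\item[(iii)] If $p\geq 7$, then $S$ is geometrically integral.
\end{itemize}
\end{theorem}

Parts (i) and (ii) are \cite[Corollary 1.2 and Theorem 1.1(B)]{CWZ26}. We quote (iii) from the introduction of \cite{CWZ26}, where it is cited as Theorem 1.2 of the reference [WZ26] of that paper.

\begin{lemma}\label{irregular}
If $\dim X=3$ and $I(X)>1$, then $q(X)\geq1$.
\end{lemma}

\begin{proof}
Since $K_X\equiv0$, Serre duality gives $\chi(\hol_X)=-\chi(\omega_X)=-\chi(\hol_X)$, so $\chi(\hol_X)=0$. Also $h^3(\hol_X)=h^0(\omega_X)=0$. Hence $h^1(\hol_X)-h^2(\hol_X)=1$. The Picard scheme has tangent space $H^1(\hol_X)$ and obstruction space $H^2(\hol_X)$, so its dimension $q(X)$ is at least $1$.
\end{proof}

\section{Auxiliary results: the Lefschetz formula and class numbers}

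Let $\mu_m$ act faithfully on a regular projective variety $S$ over a field $K$, where $m>1$ may be divisible by $p$. We fix a primitive $m$-th root of unity $\zeta\in\CC$ and identify the character $t\mapsto t^j$ of $\mu_m$ with $\zeta^j$. A representation then has a trace in $\ZZ[\zeta]$, the sum of its characters. For an equivariant bundle $\sE$, let $\Lef(\sE)$ be the trace of $\sum(-1)^iH^i(S,\sE)$. Dimensions, degrees and intersection numbers are taken over $K$.

\begin{theorem}[{Thomason \cite[Proposition 3.1, Th\'eor\`eme 3.5]{Tho92}}]\label{thomason}
The fixed scheme $Z$ is regular, and the trivial character does not occur in its conormal bundle $N^\vee$. Moreover
$$\Lef(\sE)=\chi\Big(Z,\ \sE|_Z\cdot\big(\textstyle\sum_i(-1)^i\Lambda^iN^\vee\big)^{-1}\Big)\ \in\ \QQ(\zeta).$$
\end{theorem}

The characters occurring in $N^\vee$ are called the {\bf weights}. By adjunction, $\mu_m$ acts on $\omega_S|_Z$ through their product. For an isolated fixed point $P$ we put $d_P:=[K(P):K]$.

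\begin{cor}\label{curve}
Let $S$ be a regular projective curve with $H^0(\hol_S)=K$ and $\deg K_S=0$. Then $K_S\sim0$, and for any action of $\mu_m$ the order of the character $\lambda$ on $H^0(\omega_S)$ divides $12$.
\end{cor}

\begin{proof}
We have $\chi(\hol_S)=0$, so $h^0(\omega_S)=1$ and $K_S\sim 0$. We may assume that $\lambda\neq1$ and that the action is faithful. All weights are equal to $\lambda$, so $1-\lambda^{-1}=\sum_Pd_P/(1-\lambda)$. Thus $\lambda+\lambda^{-1}$ is an integer.
\end{proof}

Let now $S$ be a surface with $K_S\equiv0$. Then $Z$ is the disjoint union of points $P$, with weights $x_P,y_P$, and of regular curves $C_i$, with weights $x_i$. Since $2\chi(\hol_{C_i})=-C_i^2=\deg N^\vee|_{C_i}$, Theorem \ref{thomason} reads
\begin{equation}\label{lef}
\Lef(\hol_S)=\sum_P\frac{d_P}{(1-x_P)(1-y_P)}-\sum_i\frac{C_i^2}{2}\cdot\frac{1+x_i}{(1-x_i)^2}.
\end{equation}
We set
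$$\ct(x):=\frac1{1-x}-\frac12=\frac{1+x}{2(1-x)},$$
and note the identities
\begin{equation}\label{cot}
\ct(x^{-1})=-\ct(x),\qquad \frac{1-xy}{(1-x)(1-y)}=\ct(x)+\ct(y).
\end{equation}

The link between the numbers $\ct(x)$ and $h^-_\nu$ is classical. For actions of prime order on manifolds it was used by Ewing \cite{Ewi79}. We need it in the following form.

\begin{lemma}\label{cyclo}
Let $\nu\geq3$ be a power of a prime $\ell$. Assume that for each divisor $f\geq3$ of $\nu$ there is a primitive $f$-th root of unity $\lambda$ such that $\lambda^{-1}-\lambda$ is an integral linear combination of numbers $\ct(x)$, with $x\neq1$ roots of unity of $\ell$-power order. Then $\nu$ divides $N_0$.
\end{lemma}

\begin{proof}
Fix $f$ and $\lambda$. If $x$ has order $fj$ with $j>1$, its conjugates over $\QQ(\lambda)$ are the $\epsilon x$ with $\epsilon^j=1$, and $\frac1j\sum_\epsilon\ct(\epsilon x)=\ct(x^j)$. Taking the normalized trace to $\QQ(\lambda)$, we obtain
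$$\lambda^{-1}-\lambda=\sum_{i=1}^{f-1}n_i\ct(\lambda^i),\qquad n_i\in\ZZ.$$

Let $\psi$ be an odd Dirichlet character of conductor $f$. Apply the operator $\sum_u\bar\psi(u)\sigma_u$, where $\sigma_u(\lambda)=\lambda^u$. It sends $\lambda^i$ to $\psi(i)\tau$, where $\tau\neq0$ is a Gauss sum. Since $1/(1-x)=-\frac1f\sum_{j=0}^{f-1}jx^j$ for $x^f=1\neq x$, it sends $\ct(\lambda^i)$ to $-\psi(i)B_{1,\psi}\tau$, where $B_{1,\psi}=\frac1f\sum_{j=0}^{f-1} j\psi(j)$. Hence
$$2=B_{1,\psi}\sum_in_i\psi(i).$$
So $2/B_{1,\psi}$ is an algebraic integer for every odd primitive $\psi$ whose conductor divides $\nu$. We compare this with the class number formula \cite[Theorem 4.17]{Was97}
$$h_\nu^-=w_\nu\prod_{\psi\ \mathrm{odd}}\Big(-\frac12B_{1,\psi}\Big),$$
where $w_\nu=2\nu$ for odd $\nu$ and $w_\nu=\nu$ for even $\nu$. Each factor of the product has valuation $\leq0$ at every finite place.

Suppose that $\ell$ is odd. Then $h^-_\ell$ divides $2\ell$. If $\psi$ is the inverse of the Teichm\"uller character at a place above $\ell$, then $\ell B_{1,\psi}\equiv\ell-1$ is a unit at this place. So $h_\ell^-$ is prime to $\ell$, and $h_\ell^-\leq2$.

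If $h^-_\ell=2$, the kernel of the norm map to the class group of the real subfield has order $2$, and so contains a nontrivial Galois invariant class. But by Chevalley's ambiguous class number formula \cite[Chapter 13, \S4]{Lan90} the only invariant class is the trivial one, because $\ell$ is the only ramified finite prime and $-1$ is not a norm. Thus $h_\ell^-=1$, and $h_\ell=1$ by Theorem \ref{MM}. Dividing the formula for $h^-_\nu$ by the one for $h^-_\ell$, we see that $h_\nu^-$ divides $\nu/\ell$.

If $\ell=2$, then $h_\nu^-$ divides $\nu$. So in all cases $h_\nu^-$ is a power of $\ell$, and $h_\ell=1$. By the theorem of Weber and Iwasawa \cite[Theorem 10.4]{Was97}, $h_\nu$ is then prime to $\ell$. Hence $h_\nu^-=1$, and Theorem \ref{MM} applies.
\end{proof}

\begin{prop}\label{K3}
Let $S$ be a regular projective surface over a field $K$, with $H^0(\hol_S)=K$, $K_S\sim0$ and $H^1(\hol_S)=0$. For any action of $\mu_m$, with $m$ a prime power, the order $\nu$ of the character $\lambda$ on $H^0(\omega_S)$ divides $N_0$.
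\end{prop}

\begin{proof}
We may assume that $\nu\geq3$ and that the action is faithful. We have $\Lef(\hol_S)=1+\lambda^{-1}$, $x_Py_P=\lambda$ and $x_i=\lambda$. Multiplying \eqref{lef} by $1-\lambda$ and using \eqref{cot}, we get
$$\lambda^{-1}-\lambda=\sum_Pd_P\big(\ct(x_P)+\ct(y_P)\big)-\Big(\sum_iC_i^2\Big)\ct(\lambda).$$
The same holds for each subgroup of $\mu_m$ on which $\lambda$ is nontrivial. So Lemma \ref{cyclo} applies.
\end{proof}

The last step in the next proof is an additive version of the $t$-twisted $\mu_p$-cover of \cite{CWZ26}.

\begin{lemma}\label{dichotomy}
Let $S$ be a regular projective surface over a separably closed field $K$ of characteristic $p\geq7$, with $H^0(\hol_S)=K$ and $K_S\sim0$. Then either $S_{\bar K}$ is an abelian surface or $H^1(\hol_S)=0$.
\end{lemma}

\begin{proof}
By Theorem \ref{CWZ}(iii), $S_{\bar K}$ is integral. Its normalization map is a universal homeomorphism, since $S$ is normal and $\bar K/K$ is purely inseparable. Let $\tilde S$ be the minimal resolution of the normalization. Then $-K_{\tilde S}$ is effective, so $\Kod(\tilde S)\leq0$.

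Assume that $q(\tilde S)>0$. The Albanese map of $\tilde S$, followed by a power of Frobenius, descends to a rational map from $S$ to an abelian variety over $K$. This map is a morphism, because $S$ is regular and the target contains no rational curves. By Theorem \ref{CWZ}(ii), $S_{\bar K}$ is normal. The exceptional curves of $\tilde S\to S_{\bar K}$ are contracted by the Albanese map. If $\tilde S$ were ruled, a general fibre of the ruling would miss these curves and have canonical degree $0$, which is absurd. So $\Kod(\tilde S)=0$ and $K_{\tilde S}\sim0$. As $p\geq5$, $\tilde S$ is abelian, and then $\tilde S=S_{\bar K}$.

Assume that $q(\tilde S)=0$. Then $\tilde S$ is rational or K3, so $H^1(\hol_{\tilde S})=0$. It follows that $H^1(S_{\bar K},\ZZ/p)\subset H^1(\tilde S,\ZZ/p)=0$, so Frobenius is nilpotent on $H^1(\hol_S)$. Suppose that $H^1(\hol_S)\neq0$. Then there is a nonzero class $v=(v_{ij})$ with $v_{ij}^p=f_i-f_j$.

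Consider the $\GG_a$-torsor over $S$ with fibre coordinates $z_i$, where $z_i-z_j=v_{ij}$. It is regular and integral, with trivial canonical bundle. It carries the global function $t=z_i^p-f_i$. The generic fibre $T$ of this function is a regular integral surface over $K(t)$ with $K_T\sim0$, and $g:T\to S_{K(t)}$ is finite and flat of degree $p$. The bundle $g_*\hol_T$ is an iterated extension of trivial line bundles. It contains as a subbundle the extension $\sE=\langle1,z_i\rangle$ defined by $v$.

We claim that $H^0(\hol_T)=K(t)$. Otherwise this field has degree $p$ over $K(t)$. Then $H^0(\hol_T)\otimes\hol\to g_*\hol_T$ is generically bijective, hence bijective, as both determinants are trivial. So $\sE^\vee$ is globally generated with trivial determinant. It is therefore trivial, and $v=0$. This proves the claim.

On $\tilde S$ we can write $v_{ij}=u_i-u_j$. Then the functions $f_i-u_i^p$ glue to a constant, so $f_i+t$ is a $p$-th power in the function field of $\tilde S$ over $\overline{K(t)}$. Thus $T$ is geometrically non-reduced, contradicting Theorem \ref{CWZ}(iii).
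\end{proof}

\section{Auxiliary results: fixed points on the fibres over an elliptic curve}\label{small}

In this section $p$ is arbitrary, and {\em bounded} means bounded by a constant depending only on $p$.

Let $X=(F\times E)/G$ be a threefold as in \eqref{quot}, with $E$ an elliptic curve. Let $G^0$ be the identity component of $G$. We consider the \'etale cover
$$X_1:=(F\times E)/G^0\longrightarrow X,$$
and {\em we assume that $q(X_1)=1$}.

From now on $K$ is the separable closure of the function field of $E/G^0$, and $S$ is the generic fibre of $X_1\to E/G^0$ over $K$. The group $G$ acts faithfully on $S$, and \eqref{index} holds for this $S$ as well. We have $[K:K^p]=p$, and $S$ is geometrically integral by MacLane's theorem \cite[Lemma 7.2]{Bad01}. The same is then true of every variety dominated by $S$.

We use the minimal model program for regular surfaces \cite{Tan18a}. We also use Tanaka's theorem \cite{Tan24} that the degree $K_V^2$ of a regular del Pezzo surface $V$ is bounded in terms of $p$ and of the imperfect degree of its field of constants. Let $v\geq9$ be such a bound for imperfect degree one.

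On normal surfaces we use Mumford's intersection theory. We write $D\succeq D'$ if $D-D'$ is numerically equivalent to an effective $\QQ$-divisor.

\begin{lemma}\label{volume}
Let $\pi:S\to Y$ be a finite surjective $K$-morphism of degree $d$ onto a normal projective surface. Assume that $-\pi^*K_Y\succeq\theta D$, where $\theta>0$ and $D$ is a nonzero effective divisor. Put $\beta:=vd/\theta$.
\begin{itemize}
\item[(i)] There are nef divisors $\Phi$ and $H$ on $S$ with
$$\Phi\cdot H>0,\qquad D\cdot\Phi\leq\beta,\qquad D\cdot H\leq\beta\,(\Phi\cdot H).$$
Moreover $\Phi$ is the pull-back of a Weil divisor on $Y$, and if $\Phi^2=0$ then $\pi^*K_Y\cdot\Phi=-2d$.
\item[(ii)] If $M$ is nef and $D\succeq M$, then $M^2\leq2\beta^2$.
\item[(iii)] If $D\succeq D'$, then $h^0(D')\leq2\beta^2+(2d+1)\beta+2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\sigma:\tilde Y\to Y$ be the minimal resolution, so that $\sigma^*K_Y=K_{\tilde Y}+\Delta$ with $\Delta\geq0$ exceptional. If $\Lambda$ is a nef divisor on $\tilde Y$, then $\Phi:=\pi^*\sigma_*\Lambda$ is nef, $\Phi^2\geq d\Lambda^2$, and
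$$\theta D\cdot\Phi\leq-\pi^*K_Y\cdot\Phi\leq-dK_{\tilde Y}\cdot\Lambda.$$
As $K_{\tilde Y}$ is not pseudo-effective, there is a birational morphism $\tilde Y\to V$ onto a regular Mori fibre space.

If $-K_V$ is ample, let $\Lambda$ be its pull-back. Then $-K_{\tilde Y}\cdot\Lambda=K_V^2\leq v$. Otherwise $V$ is a conic bundle of Picard number $2$. Let then $\Lambda_V$ be the fibre over a $K$-rational point, and $\Lambda$ its pull-back, so that $-K_{\tilde Y}\cdot\Lambda=2$. In both cases $D\cdot\Phi\leq\beta$. If $\Phi^2>0$ we take $H=\Phi$.

Suppose that $\Phi^2=0$. Then we are in the second case and $\Lambda=\sigma^*\sigma_*\Lambda$, so $\pi^*K_Y\cdot\Phi=-2d$. The divisor $-K_V-\Lambda_V$ is not nef, since otherwise $-K_V$ would be ample by Kleiman's criterion. A curve on which it is negative is horizontal, and its strict transform $\tilde R$ satisfies $-K_{\tilde Y}\cdot\tilde R<\Lambda\cdot\tilde R$. Since $\Lambda\cdot\tilde R>0$, the curve $\tilde R$ is not $\sigma$-exceptional. Hence an integral curve $R\subset S$ lying over $\sigma(\tilde R)$ satisfies
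$$-\pi^*K_Y\cdot R<\Phi\cdot R,\qquad \Phi\cdot R>0.$$
By adjunction $R^2\geq-2h^0(\hol_R)$, while $\Phi\cdot R$ is a positive multiple of $h^0(\hol_R)$. So $H:=R+2\Phi$ is nef, and
$$\theta D\cdot H\leq-\pi^*K_Y\cdot H<\Phi\cdot R+4d\leq5d\,(\Phi\cdot H).$$

(ii) By the Hodge index theorem, the Gram determinant of $M,\Phi,H$ is nonnegative and $(M\cdot H)^2\geq M^2H^2$. Together these give
$$M^2\,(\Phi\cdot H)\leq2(M\cdot\Phi)(M\cdot H)\leq2\beta^2\,(\Phi\cdot H).$$

(iii) Let $h=h^0(D')\geq2$ and let $M$ be the moving part of $|D'|$, which is nef. If $|M|$ maps $S$ onto a surface, then $h\leq M^2+2$ and we use (ii).

If it maps $S$ onto a curve, take a hyperplane through $h-1$ general $K$-points of this curve. We get $M\succeq M_1+\dots+M_{h-1}$, where the $M_i$ are nef, effective and nonzero. At most $\beta$ of them have $M_i\cdot\Phi>0$. If $M_i\cdot\Phi=0$, then $\Phi^2=0$ and $M_i\equiv t\Phi$ with $t>0$. Since $\pi^*K_Y\cdot M_i=-2dt$ is an integer, $t\geq1/(2d)$. Intersecting with $H$, we see that there are at most $2d\beta$ such $M_i$.
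\end{proof}

Let $\Omega$ be the restriction of $\Omega^1_{X_1/k}$ to $S$. It is a $G$-equivariant bundle of rank $3$ with determinant $\omega_S$.

\begin{lemma}\label{hodge}
The numbers $h^i(\hol_S)$, $h^i(\omega_S)$ and $h^i(\Omega)$ are bounded.
\end{lemma}

\begin{proof}
If $G^0$ is trivial, then $F$ is a smooth K3 or Enriques surface and $\Omega=\Omega^1_F\oplus\hol$. The assertion is classical in this case.

Otherwise $\Lie G^0=\Lie E$. The group $E$ acts faithfully on $X_1$, and gives a nonzero vector field $\delta$, tangent to the fibres of $X_1\to E/G^0$, with $\delta^p\in k\delta$. Let $\eta\neq0$ be the pull-back of an invariant $1$-form on $E/G^0$, and let $\sF$ be its kernel. Denote by $W$ and $\Sigma$ the divisorial parts of the zero schemes of $\delta$ and of $\eta$ on $S$. We get a filtration
$$\hol_S(W)\subset\sF|_S\subset\Omega^\vee.$$
Its graded pieces are torsion free of rank one, with first Chern classes numerically equivalent to $W$, $\Sigma-W$ and $-\Sigma$.

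Both $\sF$ and the saturation of $\hol\cdot\delta$ are $p$-closed foliations on $X_1$, and the quotients by them map to $E/G^0$. For the quotient map $\pi$ by a foliation $\mathcal G$ one has $\pi^*K_{X_1/\mathcal G}\sim K_{X_1}-(p-1)\det\mathcal G$ (see \cite{Eke87}). On the generic fibres we obtain finite maps $\pi:S\to Y$, of degrees $p^2$ and $p$, with
$$-\pi^*K_Y\equiv(p-1)\Sigma,\qquad\text{respectively}\qquad-\pi^*K_Y\equiv(p-1)W.$$
By Lemma \ref{volume}(iii), $h^0(D')$ is bounded whenever $\Sigma\succeq D'$ or $W\succeq D'$. (If the divisor $\Sigma$ or $W$ in question is zero, then $h^0(D')\leq1$.) The filtration now bounds $h^0(\Omega)$ and $h^2(\Omega)=h^0(\Omega^\vee\otimes\omega_S)$.

The surface $S$ is a local complete intersection over $K$, with virtual cotangent bundle $\Omega-\hol_S$. Riemann--Roch \cite[Corollary 18.3.1]{Ful98} gives
$$12\chi(\hol_S)=c_2(\Omega),\qquad\chi(\Omega)=3\chi(\hol_S)-c_2(\Omega)=-9\chi(\hol_S).$$
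So $-9\chi(\hol_S)\leq h^0(\Omega)+h^2(\Omega)$, while $\chi(\hol_S)\leq2$. Hence $\chi(\hol_S)$ and $\chi(\Omega)$ are bounded, and the lemma follows.
\end{proof}

\begin{lemma}\label{fixed}
Let $\mu_m\subset G$ with $m>1$. Let $P$ run over its isolated fixed points on $S$, and let $C=\sum C_i$ be the sum of its fixed curves.
\begin{itemize}
\item[(i)] If $C\neq0$, there is a nef divisor $\Phi$, the pull-back of a Weil divisor on $S/\mu_m$, such that $C\cdot\Phi\leq2v$, and $C_i\cdot\Phi>0$ whenever $C_i^2\geq0$.
\item[(ii)] The number of curves $C_i$, and the sums $\sum d_P$ and $\sum|C_i^2|$, are bounded.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The quotient map $\pi:S\to Y=S/\mu_m$ has degree $m$, and $Y$ is normal. The projection $\pi_*\hol_S\to\hol_Y$ onto the invariants is a nonzero section of the relative dualizing sheaf. So $-\pi^*K_Y\equiv\Theta$, where $\Theta\geq0$ is its divisor.

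At a point of $C$, choose a homogeneous local equation $u$ of $C$. The action on $\hol_S/(u)$ is trivial, so by Nakayama's lemma $1,u,\dots,u^{m-1}$ generate $\hol_S$ over $\hol_Y$. By faithfulness they form a basis. The dualizing sheaf is generated by the functional ``coefficient of $u^{m-1}$'', and the projection is $u^{m-1}$ times this generator. Hence $\Theta=(m-1)C$ near $C$.

We apply Lemma \ref{volume} with $D=C$ and $\theta=m-1$, so that $\beta\leq2v$. Suppose that $C_i^2\geq0$ and $C_i\cdot\Phi=0$. Then $C_i^2=\Phi^2=0$, and $C_i$ is numerically a positive multiple of $\Phi$. So $\pi^*K_Y\cdot C_i<0$. But $\pi^*K_Y\cdot C_i=-(m-1)C_i^2=0$, a contradiction.

(ii) By (i), at most $2v$ of the curves have $C_i^2\geq0$. Their self-intersections are bounded by Lemma \ref{volume}(ii).

We now apply Theorem \ref{thomason} to the class $2\hol_S-\Omega+\omega_S$. On the fixed scheme $Z$ we have the exact sequence
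$$0\to N^\vee\to\Omega|_Z\to\Omega^1_{Z/k}\to0,$$
and the action on the last term is trivial. At a point $P$ the class restricts to $(1-x_P)(1-y_P)$. On $C_i$ it restricts to $(1-\omega_{C_i})(1-N^\vee)$, up to a class of rank and degree zero with trivial action. Hence
$$2\Lef(\hol_S)-\Lef(\Omega)+\Lef(\omega_S)=\sum_Pd_P-\sum_iC_i^2.$$
The left side is bounded in absolute value by Lemma \ref{hodge}. On the right side, the points and the curves with $C_i^2<0$ contribute positive integers, and the other terms are already bounded.
\end{proof}

The next proof uses Laurent's theorem \cite{Lau84}: the Zariski closure of a set of torsion points in a complex algebraic torus is a finite union of translates of subtori by torsion points. It turns a sequence of actions of growing order into the fixed point data of a circle action. These data are then excluded as in the rigidity theorems of Atiyah--Hirzebruch \cite{AH70} and Hattori \cite{Hat78}.

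\begin{prop}\label{bounded}
The order of the character $\xi'$ of $G$ on $H^0(S,60K_S)$ is bounded.
\end{prop}

\begin{proof}
Suppose not. By Remark \ref{cyclic}, there is a sequence of examples in characteristic $p$, with subgroups $\mu_m\subset G$, where $m$ is a power of a prime $\ell$, such that the order of $\xi'$ on $\mu_m$ tends to infinity. If $\ell=p$, then $E$ is ordinary and we take $\mu_m=G^0$. We omit the index of the sequence, and pass freely to subsequences.

\medskip
{\bf Step 1.} {\em There are subgroups $\mu_s\subset\mu_r\subset\mu_m$ with the following properties: $r/s\to\infty$; the order of $\xi'$ on $\mu_r$ tends to infinity; and the stabilizer in $\mu_r$ of each geometric point of $S$ is either $\mu_r$ or contained in $\mu_s$.}

If $\ell\to\infty$, take $r=m$ and $s=m/\ell$.

Otherwise we may assume that $\ell$ is constant. Let $\ell^j$ be the order of $\xi'$ on $\mu_m$, so that $j\to\infty$. By Lemma \ref{fixed}, the fixed locus of each nontrivial subgroup has at most $c$ components, for a constant $c$. As the subgroup decreases, the set of fixed curves grows. While this set stays the same, the set of isolated fixed points grows. So at most $(c+1)^2$ different fixed loci occur.

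Therefore, among the subgroups of index $\ell^i$ with $0\leq i\leq j/2$, there are at least $j/(2(c+1)^2)$ consecutive ones with the same fixed locus. Let $\mu_r$ be the largest of them and $\mu_{\ell s}$ the smallest.

\medskip
{\bf Step 2.} {\em Along a subsequence, $\mu_r$ has no isolated fixed points, and its fixed curves satisfy $\sum C_i^2=0$.}

By Lemmas \ref{hodge} and \ref{fixed}, we may assume that the number of fixed points, the number of fixed curves, and the integers $d_P$, $C_i^2$, $h^i(\hol_S)$ are constant. List the character $\xi'$, all the weights, and all the characters of $\mu_r$ on the spaces $H^i(\hol_S)$. This list is a torsion point $w$ of a fixed torus $(\CC^*)^N$.

Choose a subsequence for which the Zariski closure of the points $w$ is minimal. This closure is irreducible, and every further subsequence is dense in it. By Laurent's theorem there are an integer $t\geq1$ and a subtorus $\mathbb T$ such that the points $w^t$ lie in $\mathbb T$ and every tail of their sequence is dense in $\mathbb T$.

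Let $\zeta$ be the chosen primitive $r$-th root of unity. Far enough in the sequence, $\zeta^t$ has order $r'>s$. So $\mu_{r'}$ has the same fixed locus as $\mu_r$. Formula \eqref{lef} for $\mu_{r'}$ is then obtained from the one for $\mu_r$ by replacing $w$ with $w^t$. It follows that no weight is identically $1$ on $\mathbb T$, and that \eqref{lef} holds as an identity of rational functions on $\mathbb T$. The coordinate $\xi'$ is also nontrivial on $\mathbb T$, since its order is unbounded. Finally, the relations $(x_Py_P)^{60}=\xi'$ and $x_i^{60}=\xi'$ hold on $\mathbb T$.

If the fixed locus is empty there is nothing to prove. Otherwise restrict to a general one-parameter subgroup of $\mathbb T$, with coordinate $z$, on which $\xi'$ has positive degree. For some integer $e>0$ we get
$$x_i=z^e,\qquad x_P=z^{a_P},\qquad y_P=z^{b_P},\qquad a_P+b_P=e,\qquad a_Pb_P\neq0.$$
Multiplying \eqref{lef} by $1-z^e$, we find that
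$$\sum_Pd_P\big(\ct(z^{a_P})+\ct(z^{b_P})\big)-\Big(\sum_iC_i^2\Big)\ct(z^e)$$
is a Laurent polynomial. We have $\ct(z^{-a})=-\ct(z^a)$. The functions $\ct(z^a)$ with $a>0$ are linearly independent modulo Laurent polynomials, as one sees from the pole at a primitive $a$-th root of unity for the largest $a$.

Suppose that there are isolated fixed points, and let $\alpha$ be the largest of the numbers $|a_P|,|b_P|$. If some exponent is negative, then $\alpha>e$. Moreover $-\alpha$ is not an exponent, since the other exponent at that point would be $\alpha+e$. If no exponent is negative, then $\alpha<e$. In both cases $\ct(z^\alpha)$ has a positive coefficient, a contradiction. So there are no isolated fixed points, and then $\sum C_i^2=0$.

\medskip
{\bf Step 3.} {\em Far enough in the sequence, $\mu_r$ has no fixed points.}

Suppose that $C=\sum C_i\neq0$. The group $\mu_r$ acts trivially on $\omega_S(C)|_C=\omega_C$, and outside $C$ the stabilizers lie in $\mu_s$. So all stabilizers act trivially on the fibres of $\omega_S(C)^{\otimes s}$. As $\mu_r$ is linearly reductive, this bundle descends to a line bundle $L$ on $S/\mu_r$ \cite[Theorem 10.3]{Alp13}.

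Let $\Phi$ be as in Lemma \ref{fixed}(i), the pull-back of a Weil divisor $\Phi'$ on $S/\mu_r$. Then
$$C\cdot\Phi=\frac rs\,(L\cdot\Phi')\in\frac rs\,\ZZ.$$
Since $\sum C_i^2=0$, some $C_i$ has $C_i^2\geq0$. So $0<C\cdot\Phi\leq2v$, which is impossible once $r/s>2v$.

\medskip
{\bf Step 4.} {\em The contradiction.}

By Steps 1 and 3, all stabilizers in $\mu_m$ lie in $\mu_s$. Twist $\hol_S$ by a character of $\mu_m$ with kernel $\mu_s$. The result descends to a line bundle $L$ on $Y=S/\mu_m$, whose order is $m/s$ because $H^0(\hol_S)=K$.

Let $Y'$ be the normalization of $Y_{\bar K}$ and let $\tilde Y$ be a resolution of $Y'$. We claim that the pull-back of $L$ to $\tilde Y$ still has order $m/s$. The maps $\Pic(Y)\to\Pic(Y_{\bar K})$ and $\Pic(Y')\to\Pic(\tilde Y)$ are injective. The map $Y'\to Y_{\bar K}$ is a finite universal homeomorphism, so the kernel of the induced map on $\Pic$ is killed by a power of $p$. This proves the claim if $\ell\neq p$. If $\ell=p$, then $\mu_m=G^0$ and $X_1/G^0=(F/G^0)\times(E/G^0)$. So the normal surface $Y=(F/G^0)_K$ comes from the algebraically closed field $k$, and $Y'=Y_{\bar K}$.

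We saw in the proof of Lemma \ref{fixed} that $-K_Y$ is numerically equivalent to an effective $\QQ$-divisor. The pull-back of $K_Y$ to $Y'$ is $K_{Y'}$ plus an effective divisor \cite{Tan18b}. So $K_{Y'}$ has degree $\leq0$ with respect to an ample class, and $\Kod(\tilde Y)\leq0$.

We also have $q(\tilde Y)=0$. Otherwise $F$ would have a nonconstant rational map to an abelian variety $A'$. Composing $F\times E\dashrightarrow A'\times E$ with a power of Frobenius, we would get a map from $X_1$ to an abelian variety with image of dimension $\geq2$. This is excluded by $q(X_1)=1$.

Hence $\tilde Y$ is rational, or birational to a K3 or an Enriques surface. The torsion subgroup of $\Pic(\tilde Y)$ has order at most $2$, while $m/s\geq r/s\to\infty$.
\end{proof}

\section{Proof of the Main Theorem}

We write $X=(F\times B)/G$ as in \eqref{quot}, and let $S$, $b$ and $\xi$ be as in \eqref{index}. If $q(X)=n$, then $X$ is an abelian variety and $I(X)=1$. By Lemma \ref{irregular}, a threefold with $q(X)=0$ also has index $1$. Three cases remain:
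\begin{itemize}
\item[] Case (A): $q(X)=n-1$;
\item[] Case (B): $q(X)=n-2$ and $p\geq7$;
\item[] Case (C): $n=3$, $q(X)=1$ and $p\leq5$.
\end{itemize}

\medskip
{\bf Case (A).} Here $S$ is a curve. By Corollary \ref{curve} and Remark \ref{cyclic}, $b=1$ and $\ord(\xi)$ divides $12$. This proves (4).

\medskip
{\bf Case (B).} By Theorem \ref{CWZ}(i), $b$ divides $12$, so it is prime to $p$. Choose a generator $\phi$ of $H^0(S,bK_S)$. Let $\hat S$ be the scheme of $b$-th roots of $\phi$ in the total space of $\omega_S$. It is an \'etale cover of $S$, hence regular, with $H^0(\hol_{\hat S})=K$ and $K_{\hat S}\sim0$.

The finite commutative group scheme
$$\hat G:=\{(g,u)\in G\times\GG_m\ :\ u^b=\xi(g)\}$$
acts on $\hat S$: the pair $(g,u)$ acts by $g$, followed by multiplication by $u^{-1}$. The character $\lambda$ of $\hat G$ on $H^0(\omega_{\hat S})$ is $(g,u)\mapsto u$, up to inversion. Its order is $b\cdot\ord(\xi)=I(X)$.

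By Remark \ref{cyclic}, it suffices to show that the order of $\lambda$ divides $N_0$ on each subgroup $\mu_m\subset\hat G$ of prime power order. If $H^1(\hol_{\hat S})=0$, this is Proposition \ref{K3}.

Otherwise $\hat S_{\bar K}$ is an abelian surface, by Lemma \ref{dichotomy}. Translations act trivially on its $2$-form. Modulo translations, $\mu_m$ acts through a cyclic group of group automorphisms. The order of this group is a prime power $\nu$ with $\varphi(\nu)\leq4$, which divides $N_0$.

Together with Case (A), this proves (3) and (2).

\medskip
{\bf Case (C).} Let $X_1\to X$ be the \'etale cover of Section \ref{small}, with Galois group $\Gamma=G/G^0$.

If $q(X_1)=1$, then $I(X)$ divides $60\cdot\ord(\xi')$, by \eqref{index} and Theorem \ref{CWZ}(i). This number is bounded by Proposition \ref{bounded}.

Suppose that $q(X_1)\geq2$. Then $12K_{X_1}\sim0$ by (4), and it suffices to bound the order of the character of $\Gamma$ on $H^0(X_1,12K_{X_1})$.

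Let $A_1$ be the Albanese variety of $X_1$. By \eqref{quot}, applied to $X_1$, an abelian variety $B_1$ acts on $X_1$ and induces all translations of $A_1$. It acts trivially on $H^0(X_1,12K_{X_1})$. A group automorphism of finite order of $A_1$ has an integral characteristic polynomial of degree $\leq6$, so its order divides an absolute constant $e_0$. Thus for $\gamma\in\Gamma$ the element $\gamma^{e_0}$ acts on $A_1$ by a translation of finite order.

The commutators of $\gamma^{e_0}$ with the elements of $B_1$ define a morphism from $B_1$ to the kernel of $\Aut^0(X_1)_{\rm red}\to A_1$. This kernel is affine by the theorem of Nishi and Matsumura \cite{Mat63}. So the morphism is constant, and $\gamma^{e_0}$ commutes with $B_1$. Multiplying $\gamma^{e_0}$ by a suitable torsion point of $B_1$, we obtain an automorphism $\gamma'$ of finite order of $X_1$ over $A_1$. It acts on $H^0(X_1,12K_{X_1})$ by the same scalar as $\gamma^{e_0}$.

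If $q(X_1)=3$, then $\gamma'$ is the identity. If $q(X_1)=2$, then $\gamma'$ acts on the generic Albanese fibre, which is a curve. Its part of $p$-power order acts trivially on any line. Its part of order prime to $p$ acts trivially on $H^0(X_1,12K_{X_1})$ by Corollary \ref{curve}. Hence $I(X)$ divides $12e_0$.

So the index of threefolds is bounded in each of the characteristics $2$, $3$ and $5$. Together with (2), this proves (1). \qed

\begin{remark}\label{sharp}
The constants in (2), (3) and (4) cannot be replaced by smaller ones valid in all the stated characteristics.

For each maximal prime power $\nu$ dividing $N_0$, there is a complex K3 surface $F$ with an automorphism of order $\nu$ acting faithfully on the $2$-form; see \cite{Ogu93}, \cite{MO98}. The threefold $(F\times E)/(\ZZ/\nu)$ has index $\nu$, and so do its reductions in all sufficiently large characteristics.

For (4), hyperelliptic surfaces of index $3$ and of index $4$ exist for every $p\geq5$. Products with abelian varieties give examples in higher dimension.
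\end{remark}

\begin{remark}\label{terminal}
Question 2 of \cite{CWZ24} is stated for $\QQ$-factorial terminal threefolds $X$ with $K_X\equiv0$. Assume that $p\geq5$. If $q(X)=1$, then $X=(F\times E)/G$ by \cite[Theorem 1.1]{CWZ24}. The singular locus is finite and stable under $E$, so $X$ is smooth and the Main Theorem applies. The case $q(X)\geq2$ is treated in \cite{CWZ24}, and the proof of Lemma \ref{irregular} works when $X$ is Gorenstein. Hence, for $p\geq5$, the index is bounded for all such $X$ which are irregular or Gorenstein. Our argument does not reach the non-Gorenstein threefolds with $q(X)=0$.
\end{remark}

\end{document}
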